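\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathbf d}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rea}{Re}

\title[Density deficits and gaps for three cube-full summands]
{Sharp Density Deficits and Long Gaps for Sums of Three Cube-Full Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beyer de Ryke showed that sums of three cube-full numbers have arbitrarily
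small relative density in suitable reduced residue classes. Counting the sums
with multiplicity, we find the optimal rate: the least density in a reduced
class of modulus at most $Y$ is $(\log\log\log Y)^{-2/3+o(1)}$. Over all
classes the least density is far smaller, between $(\log Y)^{-1/3+o(1)}$ and
$(\log Y)^{-1/93+o(1)}$. We also find $(\log X)^{1/94-o(1)}$ consecutive
integers below $X$, none of which is a sum of at most three cube-full numbers.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer is $r$-full if each of its prime factors occurs with
exponent at least $r$. Erd\H{o}s Problem \#940 \cite{Bloom} asks, among other
things, whether for $r\ge3$ infinitely many integers are not sums of at most
$r$ such numbers. Beyer de Ryke \cite{BdR} settled this for $r=3$. His main
theorem gives, for each $\eps>0$, a reduced class in which the sums of three
cube-full numbers have upper relative density at most $\eps$. No bound is
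given for the modulus. Earlier, Ghidelli \cite{Ghidelli} had found gaps of
length $\gg\sqrt{\log X}/(\log\log X)^2$ between the values of a single
positive diagonal ternary cubic form. For cube-full summands, infinitely many
such forms must be avoided at once.

Let $r(n)$ count the ordered representations of $n$ as a sum of three positive
cube-full numbers, and put
\[
 \Sg(a,M)=\lim_{X\to\infty}\frac MX
 \sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ M)}}r(n).
\]
The limit exists by Proposition~\ref{prop:count}. It bounds the upper relative
density of the represented integers in the class, and it is the quantity that
the proof in \cite{BdR} makes small. Our first result is the optimal form of
that estimate.

\begin{theorem}\label{thm:reduced}
As $Y\to\infty$,
\[
 \min_{M\le Y}\ \min_{(a,M)=1}\Sg(a,M)=(\log\log\log Y)^{-2/3+o(1)}.
\]
\end{theorem}

So the least modulus of a reduced class with $\Sg\le\eps$ is
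$\exp\exp\exp(\eps^{-3/2+o(1)})$. Allowing arbitrary classes removes exactly
two of the three exponentials.

\begin{theorem}\label{thm:all}
As $Y\to\infty$,
\[
 (\log Y)^{-1/3+o(1)}\le\min_{M\le Y}\ \min_{a}\Sg(a,M)
 \le(\log Y)^{-1/93+o(1)}.
\]
\end{theorem}

The construction applies to many consecutive classes simultaneously.

\begin{theorem}\label{thm:gaps}
For every $\eps>0$ and all large $X$, the interval $(X/2,X]$ contains at least
$(\log X)^{1/94-\eps}$ consecutive integers, none of which is a sum of at most
three cube-full numbers.
\end{theorem}

The reduction to the forms $d_1x_1^3+d_2x_2^3+d_3x_3^3$, and the saving of
order $1/q$ from a non-zero class modulo a prime $q$, come from \cite{BdR}.
The saving of order $q^{-1/2}$ from the zero class, and the passage from
sparse classes to gaps, are used in \cite{Ghidelli}. The new step is the
choice of local conditions. In \cite{BdR} the primes split completely in a
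Kummer field whose degree is exponential in the number of primes dividing the
coefficients to be controlled. We choose the conditions at random, with a bias
given by a short character sum. The cost is then polynomial in the number of
coefficients.

The upper bound in Theorem~\ref{thm:all}, and Theorem~\ref{thm:gaps}, need a
zero-free half-plane for Hecke characters of $\mathbb Q(\sqrt{-3})$ of angular
types $0$, $\pm1$ and $\pm2$. For type $0$ this is the recent theorem of
OpenAI \cite{OA1}, which we quote. According to \cite{Criteria}, Rubinstein
and Restrepo Borrero have announced type $\pm1$. We do not use that
announcement. We prove a narrower half-plane for all types by adapting the
method of \cite[Part~I]{OA1} and \cite{OA2}, and we claim no novelty for this
method. Theorem~\ref{thm:reduced} and the lower bound in
Theorem~\ref{thm:all} use only classical results.

\paragraph*{Outline of the paper.}
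Section~2 expresses $\Sg(a,M)$ through local densities, and Section~3 collects
the estimates for cubic characters. Section~4 proves the zero-free half-plane;
only its first statement is needed later. The upper bounds and
Theorem~\ref{thm:gaps} are proved in Section~5, and the lower bounds in
Section~6. Section~7 records what is left open.

\section{Counting by 4-full parts}

Each cube-full number is uniquely $dx^3$ with $x\in\N$ and
$d\in\C=\{b^4c^5: bc\text{ squarefree}\}$; see \cite[Lemma~2.1]{BdR}. We call
$d$ its 4-full part. For $\dd\in\C^3$ we always write
\[
 \Delta=d_1d_2d_3,\qquad R=\rad(\Delta),\qquad
 \beta(\dd)=3^{\omega(\Delta)}\rad(\gcd(d_1,d_2,d_3)),
\]
where $\rad$ is the product, and $\omega$ the number, of the distinct prime
factors. Put
\[
 \rho_M(a;\dd)=M^{-2}\#\{\mathbf x\bmod M:
 d_1x_1^3+d_2x_2^3+d_3x_3^3\equiv a\pmod M\}.
\]
This is multiplicative in $M$.

\begin{lemma}\label{lem:weights}
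We have $\prod_{p\mid\Delta}\max_u\rho_p(u;\dd)\le\beta(\dd)$. Moreover,
\[
 \sum_{\dd}\beta(\dd)\Delta^{-1/3}R^{\sigma}<\infty\quad(\sigma<1/3),
 \qquad \sum_{\dd}\Delta^{-s}<\infty\quad(s>1/4).
\]
\end{lemma}

\begin{proof}
If $p\nmid d_j$, then the other two variables leave at most three choices for
$x_j$, so $\rho_p\le3$. In every case $\rho_p\le p$. The two series have Euler
factors $1+O(p^{\sigma-4/3})$ and $1+O(p^{-4s})$.
\end{proof}

\begin{proposition}\label{prop:count}
For every class $a\pmod M$,
\begin{equation}\label{eq:S}
 \Sg(a,M)=\Gamma(4/3)^3\sum_{\dd\in\C^3}\Delta^{-1/3}\rho_M(a;\dd).
\end{equation}
With an absolute implied constant, we also have
\begin{equation}\label{eq:finite}
 \sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ M)}}r(n)
 \ll\frac XM\Sg(a,M)+X^{12/13}M^{3/13}.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $\dd$, the region $\sum d_jx_j^3\le X$, $x_j>0$, is a dilate of a
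fixed convex body and has volume $\Gamma(4/3)^3X\Delta^{-1/3}$. Counting its
points in each of the $M^2\rho_M(a;\dd)$ admissible classes gives the term of
\eqref{eq:S} indexed by $\dd$. The region contains at most $X\Delta^{-1/3}$
integer points, so dominated convergence applies.

If $\Delta\le X/M^3$, each range $1\le x_j\le(X/d_j)^{1/3}$ contains a full
period, and $\dd$ contributes at most $8(X/M)\Delta^{-1/3}\rho_M(a;\dd)$ to
the left side of \eqref{eq:finite}. The other $\dd$ contribute
$\ll X(X/M^3)^{-1/13}$ by Lemma~\ref{lem:weights}, since $1/3-1/13>1/4$.
\end{proof}

\section{Cubic-character estimates}

Let $\OO=\mathbb Z[\zeta_3]$, and call an element primary if it is $1$ modulo
$3$. The letter $q$ denotes a rational prime congruent to $1$ modulo $3$, and
$\q$ denotes either prime ideal above it. A sum over $\q$ includes both. Let
$\psi_\q$ be the cubic residue character modulo $\q$. Let
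$\alpha(\q)=\pi/|\pi|$, where $\pi$ is the primary generator of $\q$; the same
formula defines a Hecke character $\alpha$ modulo $3$. Replacing $\q$ by
$\overline\q$ conjugates both $\alpha(\q)$ and $\psi_\q(f)$ for $f\in\N$.

\begin{lemma}\label{lem:local}
If $q\nmid\Delta$ and $q\nmid u$, then
\begin{align}
 \rho_q(0;\dd)&=1-\frac2{\sqrt q}
 \Rea\bigl(\alpha(\q)\overline{\psi_\q}(\Delta)\bigr)+O(q^{-3/2}),
 \label{eq:zero}\\
 \rho_q(u;\dd)&=1+\frac2q\sum_{j=1}^3
 \Rea\bigl(\psi_\q(u)\overline{\psi_\q}(\Delta d_j)\bigr)+O(q^{-3/2}).
 \label{eq:unit}
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be the Gauss sum of $\psi=\psi_\q$. Then $|g|^2=q$ and
$g^3=-q^{3/2}\alpha(\q)$ \cite[\S9.4]{IR}. For any $a$, orthogonality gives
\[
 \rho_q(a;\dd)=1+q^{-3}\sum_{s=1}^{q-1}\exp(-2\pi isa/q)
 \prod_{j=1}^3\bigl(g\overline\psi(d_js)+\overline g\psi(d_js)\bigr).
\]
The product equals
$2\Rea\bigl(g^3\overline\psi(\Delta)
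+qg\overline\psi(s)\sum_j\overline\psi(\Delta d_j)\bigr)$.
For $a=0$ only the first term survives summation over $s$. For $a=u$ the first
term contributes $O(q^{-3/2})$, and
$\sum_s\overline\psi(s)\exp(\pm2\pi isu/q)=\psi(u)\overline g$.
\end{proof}

By cubic reciprocity, $\q\mapsto\psi_\q(f)$ is a Hecke character modulo
$9\rad(f)$. It is principal when $f$ is a cube and has order three otherwise.

\begin{lemma}\label{lem:classical}
There is an absolute $c>0$ such that, if $f\in\N$ is not a cube and
$\log y_0\ge(\log(3\rad f))^3$, then
\[
 \sum_{\q:\,y_0<q\le y}\frac{\psi_\q(f)}q\ll\exp(-c\sqrt{\log y_0}).
\]
\end{lemma}

\begin{proof}
The character is not real, so it has no exceptional zero. The prime number
theorem \cite[Theorems~5.13 and~5.35]{IK} gives
\[
 \sum_{\q:\,q\le x}\psi_\q(f)\log q
 \ll(\rad f)^{O(1)}x\exp(-c'\sqrt{\log x}).
\]
The lemma follows by partial summation.
\end{proof}

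For $K\ge2$, let $S$ be the set of cube-free $f\in\N$ with $\rad f\le K$, so
that $K\ll|S|\ll K\log K$. Our bias will be
\[
 D(q)=\sum_{f\in S}\psi_\q(f).
\]
Modulo cubes, $S$ is closed under inversion. Hence $D(q)$ is real and does not
depend on the choice of $\q$. For $n\in\N$, at most one $f\in S$ makes $fn$ a
cube, and there is such an $f$ if $\rad n\le K$.

\begin{lemma}\label{lem:moment}
For fixed $k$, there are $O_k(K^{k+1})$ tuples in $S^{2k}$ whose product is a
cube.
\end{lemma}

\begin{proof}
A prime dividing the product divides at least two entries. Thus the product
has radical $m\le K^k$, and each $m$ arises from at most
$3^{2k\omega(m)}\ll_kK$ tuples.
\end{proof}

\section{A zero-free half-plane}

\begin{proposition}\label{prop:zero}
Let $k\in\mathbb Z$, and let $\nu$ be a finite-order Hecke character of
$\mathbb Q(\zeta_3)$. Then $L(x,\alpha^k\nu)$ has no zero with $\Rea x>59/60$.
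\end{proposition}

For $k=0$, Theorem~1.1 of \cite{OA1} gives this with $7/8$ in place of
$59/60$. By conjugation we may assume $k<0$. Put $\eta=\alpha^k\nu$. As in
\cite{OA1}, we place a sum related to $1/L(x,\eta)$ in a family of sextic
twists, and transform the family into sums of cubic theta coefficients. Our
auxiliary variable runs over primes, which shortens the proof at the expense
of the exponent. Notation introduced in this section is local to it, and
constants may depend on $\eta$, $\eps$ and fixed weights.

Write $\lambda=\sqrt{-3}$, $Nz=|z|^2$, $\alpha(z)=z/|z|$ and
$e(z)=\exp(2\pi i(z-\bar z)/\lambda)$. The lattice $\OO$ is self-dual for
$e(zw)$. Fix a sixth power $L\in\N$ divisible by the modulus of $\nu$ and by
all primes below a large absolute constant. Call $n\in\OO$ \emph{good} if it is
primary and prime to $L$. For good $n$, let $\chi_n=(\cdot/n)_6$; all its
powers vanish on non-units. Put
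\[
 g(u,n)=\sum_{x\bmod n}\chi_n(x)e(ux/n),\qquad
 \gamma_j(n)=\frac1{|n|}\sum_{x\bmod n}\chi_n(x)^je(x/n).
\]
Set $\tau(n)=|n_3|\gamma_2(n_1)$ if $n=n_1n_3^3$ with $n_1,n_3$ good and $n_1$
squarefree, and $\tau(n)=0$ otherwise. We quote three groups of results.

\smallskip\noindent\textbf{(A) Reciprocity.}
On good $n$, the function
$G(n)=\overline{\chi_n}(4)|n|^{-1}\sum_{x\bmod n}e(x^2/n)$ has modulus one and
depends only on $n$ modulo $4$. For coprime good $n,n'$ and good primes $p$,
\[
 \chi_n(n')\overline{\chi_{n'}}(n)=\frac{G(nn')}{G(n)G(n')}\in\{\pm1\},
 \qquad \gamma_1(p)\gamma_2(p)=-\alpha(p)G(p).
\]
These are consequences of quadratic and cubic reciprocity and the classical
Gauss sum identities; see \cite[Section~4]{OA1}. In particular,
$\chi_n(n')=\chi_{n'}(n)$ when $n'\equiv1\pmod L$.

\smallskip\noindent\textbf{(B) Large sieves.}
Let $a_n$ be supported on $n\in\OO$ with $Nn\le X$. Then
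\[
 \sum_{\xi}\Bigl|\sum_na_n\xi(n)\Bigr|^2\ll\mathcal D\sum_n|a_n|^2
\]
in each of the following cases. If $\xi$ runs over primitive residue
characters with modulus of norm at most $Q$, then $\mathcal D=X+Q^2$
\cite{Huxley}; we call this the classical large sieve. If $m,n$ are good and
squarefree, with $Nm\le Q$, then $\mathcal D=(QX)^\eps(Q+X)$ for the family
$\xi=\chi_m^3$ \cite[Theorem~1.1]{GL}, and
$\mathcal D=(QX)^\eps(Q+X+(QX)^{2/3})$ for the family $\xi=\chi_m$
\cite[Theorem~1.3]{BGL}.

\smallskip\noindent\textbf{(C) The cubic theta function.}
Let $\Theta(z,v)$ be the complex conjugate of the cubic theta function on
hyperbolic three-space. It is invariant under $z\mapsto z+1$, and
\[
 \Theta(\gamma w)=\overline{(b/d)_3}\,\Theta(w)\quad\text{for }
 \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\OO),\
 \gamma\equiv I\pmod 3,\ b\ne0.
\]
For each $\sigma\in\mathrm{SL}_2(\OO)$ there is an expansion
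\[
 \Theta(\sigma(z,v))=c_\sigma v^{2/3}+\sum_{0\ne\mu\in\lambda^{-3}\OO}
 t_\sigma(\mu)\,vK_{1/3}(4\pi|\mu|v/\sqrt3)\,e(\mu z).
\]
Here $t_\sigma(\ell/\lambda^3)=0$ unless $\ell=\ell_0\ell_1\ell_3^3$, where
$\ell_0$ is a unit times a power of $\lambda$, the elements $\ell_1,\ell_3$
are primary, and $\ell_1$ is squarefree. In that case
$t_\sigma(\ell/\lambda^3)\ll|\ell_0|^{1/3}|\ell_3|$. Finally, $t_I$ is
supported on $\frac13\OO$, and
$t_I(n/3)=3^{5/2}\overline{\chi_n}(\lambda)^2\tau(n)$ for good $n$. These
facts are due to Kubota and Patterson \cite{Patterson}; see
\cite[Section~5 and Appendix~A]{DR}, whose Fourier index is our $\mu/\lambda$.

\smallskip
The next lemma is an angular version of the completed mean-square estimate of
\cite{OA2}, which treats $j=1$.

\begin{lemma}\label{lem:theta}
Fix $j\ge1$ and a function $\phi$ of period $L$. For smooth $W$ supported in
$[1,2]$, put
\[
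 T(m)=\sum_{n\ \mathrm{good}}\tau(n)\overline{\alpha}(n)^j\phi(n)
 \chi_n(m)W(Nn/Z).
\]
If $Z\le H\le Z^2$, then $\sum_{0<Nm\le H}|T(m)|^2\ll H^2Z^\eps$. The
dependence on $W$ is through the square of a $C^J$ norm, with $J=J(j,\eps)$.
\end{lemma}

\begin{proof}
\emph{Additive twists.} Write $m=m_0m_1m_2$, where all primes of $m_0$ divide
$L$, the elements $m_1,m_2$ are good and coprime, $m_1$ is squarefree, and
$m_2$ is squarefull. The characters $n\mapsto\chi_n(m_0)$ form a finite
family, with a common period $L'$ that is a power of $L$. By (A) and (C),
\[
 T(m)=\sum_{0\ne n\in\OO}t_I(n/3)\overline\alpha(n)^j\phi'(n)
 \chi_{m_1m_2}(n)W(Nn/Z),
\]
where $\phi'$ is bounded, has period $L'$, and depends only on $m_0$ and on
$m_1m_2$ modulo $4$. Fix $m_0$, $m_2$ and the class of $m_1$ modulo $9L'$.

Expand $\phi'$ in additive characters. For $p^{j_p}\Vert m_1m_2$, express
$\chi_p^{j_p}(n)$ by a Gauss sum if $6\nmid j_p$, and as
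$1-(Np)^{-1}\sum_{h\bmod p}e(nh/p)$ otherwise. Then $T(m)$ is a combination,
with bounded coefficients, of the $O(Z^\eps)$ sums
\begin{equation}\label{eq:twist}
 \frac1{|r|}\sum_{\substack{h\bmod r\\(h,r)=1}}\overline\xi(h)
 \sum_\mu t_I(\mu)\overline\alpha(\mu)^j
 e\Bigl(\mu\Bigl(\frac{3h_0}{L'}+\frac{3h}r\Bigr)\Bigr)W(9N\mu/Z).
\end{equation}
They are indexed by $h_0$ modulo $L'$ and squarefree primary $r_2\mid m_2$,
with $r=m_1r_2$ and $\xi=\prod_{p\mid r}\chi_p^{j_p}$.

Write $3h_0/L'=a_0/c_0$ in lowest terms. Adding $1$ to this fraction does not
change \eqref{eq:twist}, so we may assume $\lambda\nmid a_0$, and then that
$a_0$ is primary. Choose the representatives $h$ divisible by $3$. The shift
in \eqref{eq:twist} is $a/c$, where
\[
 a=a_0r+3hc_0,\qquad c=c_0r,\qquad (a,3c)=1.
\]
Choose $d$ with $ad\equiv1\pmod{9c}$ and $b=(ad-1)/c\ne0$. Put
$\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
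$\sigma_0=\left(\begin{smallmatrix}1&0\\c_0&1\end{smallmatrix}\right)$. The
matrix $\sigma\sigma_0^{-1}$ is $I$ modulo $3$ and has second column $(b,d)$.
Since $bc\equiv-1\pmod d$, (C) and cubic reciprocity give
\begin{equation}\label{eq:mult}
 \Theta(\sigma w)=(c/d)_3\,\Theta(\sigma_0w),\qquad
 (c/d)_3=(c_0/d)_3\,\chi_r(d)^2.
\end{equation}
The class of $d$ modulo $9c_0$ is inverse to that of $a_0r$. It is therefore
independent of $h$ and $m_1$, and so is $(c_0/d)_3$.

\emph{Transformation.} We have
\[
 \sigma^{-1}\Bigl(\frac ac+z,v\Bigr)=
 \Bigl(-\frac dc-\frac{\bar z}{c^2(v^2+|z|^2)},\
 \frac v{|c|^2(v^2+|z|^2)}\Bigr).
\]
Insert this point in \eqref{eq:mult} and apply $\partial_{\bar z}^j$ at $z=0$.
On the right this gives $(-c^{-2}v^{-2})^j\partial_z^j$ evaluated at
$(-d/c,1/(|c|^2v))$. Both constant terms disappear, so the resulting function
of $v$ decays rapidly at $0$ and $\infty$. Integrate it against
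$v^{2x+j-2}\,dv$. We find that
$\sum_\mu t_I(\mu)\overline\alpha(\mu)^je(\mu a/c)(N\mu)^{-x}$ is entire, and
has a functional equation under $x\mapsto1-x$ with conductor factor
$(Nc)^{1-2x}$ and gamma factor
\[
 \Gamma_j(x)=\Gamma(x+j/2+1/6)\Gamma(x+j/2-1/6).
\]
It has polynomial growth in vertical strips by Phragm\'en--Lindel\"of. Mellin
inversion now turns the inner sum of \eqref{eq:twist} into
\[
 \epsilon_c\,(c/d)_3\,\frac{Z^{1/2}}3\sum_\mu
 \frac{t_{\sigma_0}(\mu)}{|\mu|}\alpha(\mu)^je(-\mu d/c)\,
 W^\sharp\Bigl(\frac{ZN\mu}{(Nc)^2}\Bigr),
\]
where $\epsilon_c$ has modulus one and depends only on $c$ and $j$, and
\begin{equation}\label{eq:sharp}
 W^\sharp(y)=\frac1{2\pi i}\int_{(1/2)}\widetilde W(x)
 \frac{\Gamma_j(1-x)}{\Gamma_j(x)}(Cy)^{x-1/2}\,dx.
\end{equation}
Here $\widetilde W$ is the Mellin transform and $C>0$ is absolute. Moving the
line to the left shows that $W^\sharp(y)\ll_Ay^{-A}$ for all $A\ge0$.

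Put $\mu=\ell/\lambda^3$, and factor $e(-\mu d/c)$ over the coprime moduli
$\lambda^3c_0$ and $r$. The first factor is independent of $h$ and $m_1$. Also
$\overline\xi(h)=\xi(3c_0d)$, and $d$ runs over the units modulo $r$ as $h$
does. By \eqref{eq:mult}, the sum over $h$ therefore produces
\[
 \prod_{p\mid r}\frac1{|p|}\sum_{d\bmod p}\chi_p(d)^{j_p+2}e(\ell d/p),
\]
up to a unimodular factor independent of $\ell$. For $p\mid m_1$ the local
factor is a unimodular constant times $\chi_p(\ell)^3$. For $p\mid r_2$ it has
modulus at most $1$, unless $j_p\equiv4\pmod6$, when it has modulus at most
$|p|$. Hence \eqref{eq:twist} is
\[
 \ll Z^{1/2}\Bigl|\sum_{\ell\ne0}\frac{b_\ell}{|\ell|}\chi_{m_1}(\ell)^3
 W^\sharp\Bigl(\frac{ZN\ell}{27N(c_0m_1r_2)^2}\Bigr)\Bigr|,
 \qquad |b_\ell|\le|t_{\sigma_0}(\ell/\lambda^3)|\prod_{p^4\mid m_2}|p|,
\]
with $b_\ell$ independent of $m_1$.

\emph{The mean square.} We have $Nm_1\le H/N(m_0m_2)$ and $(Nr_2)^2\le Nm_2$.
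So we may truncate at $N\ell\le Z^{\eps-1}H^2/N(m_0m_2)$ with negligible
error, and then separate $m_1$ from $\ell$ by \eqref{eq:sharp}. Write
$\ell=\ell_0\ell_1\ell_3^3$ as in (C). Apply Minkowski's inequality to the sum
over $\ell_0$, $\ell_3$ and $(\ell_1,L)$; the weights
$|\ell_0|^{-2/3}|\ell_3|^{-2}$ have sum $O(Z^\eps)$. The quadratic large sieve
in the remaining part of $\ell_1$ bounds the sum of squares over $m_1$ by
\[
 Z^{1+O(\eps)}\,\frac{H+H^2/Z}{N(m_0m_2)}\prod_{p^4\mid m_2}Np.
\]
The sums over $m_0$ and squarefull $m_2$ converge, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
For good $n$, define
\[
 F_u(n)=\overline\alpha(n)\overline G(n)\tau(n)g(u,n)/|n|.
\]
For coprime $n,n'$, the Chinese remainder theorem and cubic reciprocity give
\[
 \tau(nn')=\chi_n(n')^4\tau(n)\tau(n'),\qquad
 g(u,nn')=\chi_n(n')\chi_{n'}(n)g(u,n)g(u,n').
\]
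Thus (A) shows that $F_u$ is multiplicative, and that
\begin{equation}\label{eq:F}
 F_u(p)=-\overline{\chi_p}(u),\quad F_u(p^2)=0,\quad
 |F_u(p^i)|\le(Np)^{2i/3}\mathbf 1_{p^{i-1}\mid u}\quad(i\ge3).
\end{equation}
Fix smooth $V,W$ supported in $[1,2]$, with $V\ge0$ and $V\ne0$. For large
$Z$, put
\[
 U=Z^{2/5},\qquad Y=Z^{1/2},\qquad H=YZ/U=Z^{11/10}.
\]
Let $\mathcal P$ be the set of primes $s\equiv1\pmod L$ of $\OO$ with
$Y<Ns\le2Y$. Then $|\mathcal P|\asymp Y/\log Y$. Set
\begin{gather*}
 P(u)=\sum_{s\in\mathcal P}\chi_s(u),\qquad
 \mathcal M(u)=\sum_{n\ \mathrm{good}}\eta(n)F_u(n)W(Nn/Z),\\
 \Sigma=\sum_{u\equiv1\ (\mathrm{mod}\ L)}V(Nu/U)P(u)\mathcal M(u).
\end{gather*}
By \eqref{eq:F}, with $\mu$ now denoting the M\"obius function,
\begin{equation}\label{eq:M}
 \mathcal M(u)=\sum_{t\ \text{cube-full}}\eta(t)F_u(t)
 \sum_c\mu(c)\eta(c)\overline{\chi_c}(u)W(N(ct)/Z),
\end{equation}
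where $c,t$ are good. A non-zero term has $t^2\mid u^3$, which makes $(c,t)=1$
automatic. For each $u$ there are thus $O(Z^\eps)$ values of $t$, and they
satisfy $Nt\ll Z^{3/5}$ and $|F_u(t)|\le(Nt)^{2/3}$.

\emph{Step 1: $\Sigma\ll Z^{31/20+\eps}$.} The preceding bounds give
$\sum_{Nn\le2Z}|F_u(n)|\ll Z^{1+\eps}$. Hence the pairs with $s\mid n$
contribute $O(UZ^{1+\eps})$ to $\Sigma$. For $s\nmid n$, Poisson summation
modulo $Lsn$ gives
\begin{multline}\label{eq:poisson}
 \sum_{u\equiv1\ (\mathrm{mod}\ L)}V(Nu/U)\chi_s(u)g(u,n)\\
 =\frac{U\gamma_1(s)}{L^2|s|}\sum_{m\ne0}e(-mn^{*}/L)\,
 \overline{\chi_s}(-m)\chi_n(m)\,
 \widehat V\Bigl(\frac{UNm}{N(Lsn)}\Bigr).
\end{multline}
Here $nn^*\equiv1\pmod L$, and $\widehat V(Nz)$ is the Fourier transform of
$V(Nz)$. The factor $\chi_s(Ln)\overline{\chi_n}(Ls)$ from the Chinese
remainder theorem equals $1$ by (A).

When $s\mid n$, the right side of \eqref{eq:poisson} vanishes. Indeed, its
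arithmetic factor then has period $Ln$, so Poisson summation expresses it
through the values $V(Nu/U)$ with $s\mid u$. These are zero because $Ns>2U$.
We may therefore sum the right side over all pairs $s,n$.

Truncate at $Nm\le HZ^\eps$, split $m$ into classes modulo $L$, and separate
the variables in $\widehat V$ by Mellin inversion on the line of real part
$\eps$. The sum over $n$ becomes $Z^{-1/2}T(m)$, with $j=1-k$ and a weight
whose derivatives grow polynomially in the Mellin variable. The sum over $s$
has coefficients $O(|s|^{-1})$. By the dual of the classical large sieve, the
sum of its squares over $m$ is $\ll HZ^\eps+Y^2\ll HZ^\eps$. Cauchy's
inequality and Lemma~\ref{lem:theta} give
\[
 \Sigma\ll UH^{3/2}Z^{-1/2+O(\eps)}+UZ^{1+\eps}\ll Z^{31/20+O(\eps)}.
\]

\emph{Step 2: the $u$ that are not sixth powers.} Write $u=va^6$, with $v,a$
good and $v\ne1$ free of sixth powers. Fix $a$ with $X=2U/(Na)^6\ge1$, so that
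$Nv\le X$. The characters $\chi_v$ are distinct, and $\chi_v$ is primitive
modulo the radical of $v$. By (A),
\[
 \chi_c(u)=\chi_v(c)\mathbf1_{(c,a)=1},\qquad
 P(u)=P(v)=\sum_{s\in\mathcal P}\chi_v(s).
\]
In \eqref{eq:M}, take $Nt$ in a dyadic range $[T,2T)$, restrict to
$Nc\le2Z/T$, and separate $c$ from $t$ by Mellin inversion. The classical
large sieve gives
\begin{equation}\label{eq:Mms}
 \sum_v|\mathcal M(va^6)|^2\ll Z^\eps\max_{1\le T\ll Z^{3/5}}
 T^{4/3}\Bigl(\frac ZT+U^2\Bigr)\frac ZT\ll Z^{2+\eps}.
\end{equation}
Here and below, $v$ runs over the values that occur in $\Sigma$. We claim that
\begin{equation}\label{eq:Pms}
 \sum_v|P(v)|^2\ll Y^2X^{1/3}Z^{-1/30+\eps}.
\end{equation}
Suppose first that $X\le Y^{1/4}$. Every twist of $s\mapsto\chi_s(v)$ by a ray
class character modulo $L$ is ramified at the primes of $v$. The $7/8$ theorem
for finite-order characters therefore gives $P(v)\ll Y^{7/8+\eps}$. This
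suffices, since $XY^{7/4}\le Y^2X^{1/3}Z^{-1/24}$.

Now let $X>Y^{1/4}$. Let $v_2$ be the squarefull part of $v$, and put
$X_0=\max(1,(X^2/Y)^{2/3})$. If $Nv_2>X_0$, the conductor of $\chi_v$ has norm
at most $XX_0^{-1/2}$, and we use the classical large sieve. For each of the
$O(X_0^{1/2})$ other values of $v_2$, we use the sextic large sieve in
$v/v_2$. Since $X\le Y$ and $\sum(Nv_2)^{-2/3}<\infty$, the total is
\[
 \ll Z^\eps Y\bigl(X^2/X_0+X_0^{1/2}Y+(XY)^{2/3}\bigr)
 \ll Z^\eps Y^2X^{1/3}\bigl(X^{-1/3}+(X/Y)^{1/3}\bigr).
\]
As $Y^{1/4}<X\le2U$, this proves \eqref{eq:Pms}.

Combine \eqref{eq:Mms} and \eqref{eq:Pms} by Cauchy's inequality and sum over
$a$. These $u$ contribute $\ll YU^{1/6}Z^{59/60+O(\eps)}=Z^{31/20+O(\eps)}$.

\emph{Step 3: the sixth powers.} Now $u=a^6$ and $P(u)=|\mathcal P|$, with $a$
in a fixed non-empty union of good classes modulo $L$. Let $F(n)$ be the mean
of $F_{a^6}(n)$ over $a$ modulo $n$. The value $F_{a^6}(n)$ depends only on
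the ideal $(a,n)$, and has modulus at most $(Nt)^{2/3}$, where $t$ is the
cube-full part of $n$. M\"obius inversion over the divisors of $n$ and
lattice-point counting give, for $Nn\le2Z$,
\[
 \sum_aV((Na)^6/U)F_{a^6}(n)
 =C_0U^{1/6}F(n)+O\bigl(U^{1/12}Z^\eps(Nt)^{2/3}\bigr),
\]
with a constant $C_0>0$. The sum of $(Nt)^{-1/3}$ over cube-full $t$ of norm
at most $2Z$ is $O(\log Z)$. So the errors contribute
$\ll YU^{1/12}Z^{1+2\eps}\ll Z^{31/20}$ to $\Sigma$. With Steps~1 and~2, this
shows that
\begin{equation}\label{eq:saving}
 \sum_{n\ \mathrm{good}}\eta(n)F(n)W(Nn/Z)\ll Z^{59/60+\eps}
 \qquad\text{for every }\eps>0.
\end{equation}

The function $F$ is multiplicative. By \eqref{eq:F}, we have $F(p)=-1+1/Np$,
$F(p^2)=0$ and $|F(p^i)|\le(Np)^{2i/3-1}$ for $i\ge3$. For $\Rea x\ge5/6$, the
Euler factor of $\sum\eta(n)F(n)(Nn)^{-x}$ at a good prime is thus
\[
 (1-\eta(p)(Np)^{-x})\bigl(1+O((Np)^{-3/2})\bigr),
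\]
with an absolute constant. By the choice of $L$, the series is
$\mathcal H(x)/L(x,\eta)$, where $\mathcal H$ is holomorphic and non-zero for
$\Rea x>5/6$. Integrating the sum in \eqref{eq:saving} against
$Z^{-x-1}\,dZ$ continues $\widetilde W(x)\mathcal H(x)/L(x,\eta)$
holomorphically to $\Rea x>59/60$. We can choose $W$ with $\widetilde W$
non-zero at any given point, so $L(x,\eta)$ has no zero there.
\end{proof}

\section{Proof of the upper bounds}

In both constructions the primes are treated independently. The expectation of
$\rho_M$ is then the product of the local expectations.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:reduced}]
Fix a small $\eps>0$ and put
\[
 y=\tfrac12\log Y,\quad y_0=\exp\sqrt{\log y},\quad T=\log\log y,\quad
 K=T^{2-8\eps},\quad\Lambda=K^{1/2+\eps}.
\]
Thus $\Lambda\le T^{1-2\eps}$. All primes $q$ in this proof lie in $(y_0,y]$.
Let $M$ be their product. Then $M\le4^y\le Y$ and $\sum_\q1/q=T/2+O(1)$.

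Lemmas~\ref{lem:classical} and~\ref{lem:moment} give
$\sum_\q D(q)^{2k}/q\ll_kTK^{k+1}$. Taking $k$ large in terms of $\eps$, we
obtain
\begin{equation}\label{eq:trunc}
 \sum_{\q:\,|D(q)|>\Lambda}\frac{|D(q)|}q\ll_k\Lambda^{1-2k}TK^{k+1}\ll1.
\end{equation}
Put $h(q)=-D(q)/(2\Lambda)$ if $|D(q)|\le\Lambda$, and $h(q)=0$ otherwise. The
interval $[-1/2,1/2]$ lies in the convex hull of the cube roots of unity. We
can therefore choose a random reduced class $a\pmod M$, independently at each
$q$, with $\E\psi_\q(a)=h(q)$. By \eqref{eq:unit} and Lemma~\ref{lem:weights},
\[
 \E\rho_M(a;\dd)\ll\beta(\dd)\exp J(\dd),\qquad
 J(\dd)=\sum_{j=1}^3\sum_\q\frac{h(q)\psi_\q(\Delta d_j)}q.
\]
Always $J(\dd)\le T+O(1)$. By \eqref{eq:trunc},
\[
 J(\dd)=-\frac1{2\Lambda}\sum_{j=1}^3\sum_{f\in S}\sum_\q
 \frac{\psi_\q(f\Delta d_j)}q+O(1).
\]
Suppose that $R\le(\log y)^8$. By Lemma~\ref{lem:classical}, the terms in
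which $f\Delta d_j$ is not a cube contribute $O(1)$. For a cube, the inner sum
is $T/2+O(1)$. Hence $J(\dd)\le O(1)$, and $J(\dd)\le-3T/(4\Lambda)+O(1)$ if
$R\le K$.

Split \eqref{eq:S} at $R=K$ and $R=(\log y)^8$. Lemma~\ref{lem:weights} gives
\[
 \E\Sg(a,M)\ll\exp(-\tfrac34T^{2\eps})+K^{-1/3+\eps}
 +(\log y)(\log y)^{-8/4}\ll T^{-2/3+O(\eps)}.
\]
Some reduced class attains this bound, and $T\sim\log\log\log Y$.
\end{proof}

For arbitrary classes, fix a smooth $\Phi\ge0$ supported in $[1,2]$ with
integral $1$. For $|k|\le2$, $f\in\N$ and $z\ge2$, we have
\begin{equation}\label{eq:pnt}
 \sum_\q\alpha(\q)^k\psi_\q(f)\Phi(q/z)\log q
 =z\,\mathbf1_{k=0,\ f\text{ a cube}}+O\bigl(z^{59/60}\log(3\rad f)\bigr).
\end{equation}
This follows from Proposition~\ref{prop:zero} and the explicit formula
\cite[Chapter~5]{IK}. Indeed, $\widetilde\Phi$ decays rapidly, and there are
$O(\log((|t|+3)\rad f))$ zeros with ordinate within $1$ of $t$. Inert primes
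and prime powers contribute $O(z^{1/2})$, and primes dividing $f$ contribute
$O(\log\rad f)$.

\begin{proposition}\label{prop:many}
Let $\eps>0$, let $K$ be large, and let $H$ be an integer with $1\le H\le K$.
There is a class $a\pmod M$ such that
\[
 \log M\ll_\eps HK^{31+\eps},\qquad
 \sum_{h=1}^H\Sg(a+h,M)\ll_\eps HK^{-1/3+\eps}.
\]
\end{proposition}

\begin{proof}
Put $B=2|S|\log K$ and $z=(B\log K)^{60}$. For $z<q\le2z$, let
\[
 p_q=\frac{B\sqrt q\log q}z\,\Phi(q/z)
 \Bigl(1+\frac{D(q)}{|S|}\Rea\alpha(\q)\Bigr).
\]
Then $0\le Hp_q\le1$ for large $K$. Independently for each $q$, assign each
label $h\in\{1,\dots,H\}$ with probability $p_q$, and no label with
probability $1-Hp_q$. Let $M$ be the product of the labelled primes, and
require $a\equiv-h\pmod q$ when $q$ has label $h$. We have
\begin{equation}\label{eq:size}
 \E\log M=H\sum_qp_q\log q\ll HBz^{1/2}\log z\ll HK^{31+\eps}.
\end{equation}

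Fix $h$ and $\dd$. Since $q>H$, a labelled prime divides $a+h$ precisely when
its label is $h$. For $q\nmid\Delta$, Lemma~\ref{lem:local} shows that the
expected factor at $q$ in $\rho_M(a+h;\dd)$ is
\[
 1-\frac{2p_q}{\sqrt q}
 \Rea\bigl(\alpha(\q)\overline{\psi_\q}(\Delta)\bigr)+O(1/q).
\]
As $\sum_{z<q\le2z}1/q\ll1$, it follows that
$\E\rho_M(a+h;\dd)\ll\beta(\dd)\exp(-I(\Delta))$, where
\[
 I(\Delta)=\frac Bz\sum_\q\Phi(q/z)\log q\,
 \Bigl(\alpha(\q)\psi_\q(\Delta^2)
 +\frac{1+\alpha(\q)^2}{2|S|}\sum_{f\in S}\psi_\q(f\Delta^2)\Bigr).
\]
Now $Bz^{-1/60}=1/\log K$. So \eqref{eq:pnt} gives, uniformly in $\dd$,
\[
 I(\Delta)\ge\mathbf1_{R\le K}\log K-O\Bigl(1+\frac{\log R}{\log K}\Bigr).
\]
Thus $\exp(-I(\Delta))$ is $O(1/K)$ for $R\le K$, and $O(R^{\eps/2})$ for
$R>K$. By \eqref{eq:S} and Lemma~\ref{lem:weights},
$\E\Sg(a+h,M)\ll K^{-1/3+\eps}$. Sum over $h$. By Markov's inequality, with
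positive probability both this sum and $\log M$ are at most three times their
expectations. Together with \eqref{eq:size}, this proves the proposition.
\end{proof}

Taking $H=1$ and $K=(\log Y)^{1/(31+2\eps)}$ proves the upper bound in
Theorem~\ref{thm:all}.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
We may assume $\eps<1/94$. Take $H=\lceil(\log X)^{1/94-\eps}\rceil$ and
$K=H^{3+\delta}$, with $\delta>0$ small in terms of $\eps$. Since
$1+3\cdot31=94$, Proposition~\ref{prop:many} gives a class with
\[
 M=X^{o(1)},\qquad \sum_{h=1}^H\Sg(a+h,M)=o(1).
\]
There are $\gg X/M$ blocks $\{n+1,\dots,n+H\}\subset(X/2,X]$ with
$n\equiv a\pmod M$. Only $O(X^{2/3})$ integers up to $X$ are sums of one or
two cube-full numbers. By \eqref{eq:finite}, the number of blocks containing a
sum of at most three is
\[
 \ll\frac XM\sum_{h=1}^H\Sg(a+h,M)+HX^{12/13}M^{3/13}+HX^{2/3}=o(X/M).
\]
Hence some block contains none.
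\end{proof}

\section{Proof of the lower bounds}

We keep one family of forms and apply Jensen's inequality to it. For an
integer $K\ge2$, let $\mathcal B=\{63t+2:0\le t<K\}$ and
\[
 A(q)=\Bigl|\frac1K\sum_{b\in\mathcal B}\psi_\q(b)\Bigr|.
\]
In this section, sums over $q$ are restricted to $q>7$.

\begin{lemma}\label{lem:jensen}
There is an absolute $C$ such that, for all $a$, $M$ and $K$,
\[
 \Sg(a,M)\gg K^{-1/3}\exp\Bigl(-C\sum_{q\mid M}\frac{A(q)}q
 -C\sum_{q\mid(a,M)}\Bigl(\frac{A(q)}{\sqrt q}+\frac1q\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $d(b)$ be the 4-full part of $b^4$, and put $\dd_b=(d(b),1,1)$. If
$b=b_0b_1^2b_2^3$ with $b_0b_1$ squarefree, then $d(b)=b_0^4b_1^5$. So
$\sum_{d(b)=d}b^{-4/3}\le\zeta(4)d^{-1/3}$, and \eqref{eq:S} gives
\begin{equation}\label{eq:jensen}
 \Sg(a,M)\gg K^{-4/3}\sum_{b\in\mathcal B}\rho_M(a;\dd_b)
 \ge K^{-1/3}\exp\Bigl(\frac1K\sum_{b\in\mathcal B}\log\rho_M(a;\dd_b)\Bigr).
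\end{equation}

Let $p^k\Vert M$ and $\rho=\rho_{p^k}(a;\dd_b)$. We first check that
$\rho\gg1$. We have $d(b)\equiv\pm2$ modulo $7$ and modulo $9$. So the form
represents every class to these moduli with some variable a unit. Units
congruent to $\pm1$ modulo $9$ are $3$-adic cubes, whence $\rho\ge1/9$ for
$p=3$.

For $p\ne3$, each non-singular solution modulo $p$ has $p^{2(k-1)}$ lifts.
Such a solution always exists. We have just seen this for $p=7$. Otherwise use
$(0,1,-1)$ when $p\mid a$, and solve $x_2^3+x_3^3\equiv a$ when $p\nmid a$.
The last congruence has $p$ solutions if $p\equiv2\pmod3$, and at least
$p-2-2\sqrt p$ if $p\equiv1\pmod3$ \cite[\S8.3]{IR}. These counts are also
lower bounds when $p\mid a$. There are at most $p$ singular solutions, and at
most one if $p\nmid b$. Consequently
\[
 \rho\gg1,\qquad \rho\ge1-O(p^{-1/2}),\qquad
 \rho\ge\rho_p(a;\dd_b)-p^{-2}\quad(p\nmid3b).
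\]

The primes dividing $21b$ thus contribute at least
$-O(\sum_{p\mid21b}p^{-1/2})$ to $\log\rho_M$, and the average of this over
$\mathcal B$ is $O(1)$. For the other primes $p\equiv2\pmod3$ we have
$\rho_p=1$, and their total contribution is at least $-O(1)$. For $q\nmid7b$,
we have $\psi_\q(d(b))=\psi_\q(b)$, and Lemma~\ref{lem:local} gives
\[
 \log\rho\ge
 \begin{cases}
 2q^{-1}\Rea\bigl(\psi_\q(a)(\psi_\q(b)+2\overline{\psi_\q}(b))\bigr)
 -O(q^{-3/2}),&q\nmid a,\\
 -2q^{-1/2}\Rea\bigl(\alpha(\q)\overline{\psi_\q}(b)\bigr)-O(1/q),&q\mid a.
 \end{cases}
\]
The main terms vanish when $q\mid b$, so they may be averaged over all of
$\mathcal B$. Insert the result in \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Let $M\le Y$ and $K=\lceil\log Y\rceil$. The P\'olya--Vinogradov inequality
gives $A(q)\ll K^{-1}\sqrt q\log q$, so $\sum_{q\mid M}A(q)/\sqrt q\ll1$. Also
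$\sum_{q\mid M}1/q\le\log\log\log Y+O(1)$. By Lemma~\ref{lem:jensen},
\[
 \Sg(a,M)\gg(\log Y)^{-1/3}(\log\log Y)^{-C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:reduced}]
Let $M\le Y$ and $(a,M)=1$. Put $y=\log Y$, $T=\log\log y$,
$K=\lceil T^2\rceil$ and $y_0=\exp((\log K)^4)$. In $\sum_{q\mid M}A(q)/q$,
the primes $q\le y_0$ contribute $O(\log\log K)$, and the primes $q>y$
contribute $O(1)$.

The product $bb'^2$ is a cube precisely when $b$ and $b'$ have the same
cube-free part. This holds for at most $\sum_{f\le63K}(63K/f)^{2/3}\ll K$
pairs in $\mathcal B^2$. Expanding the square and using
Lemma~\ref{lem:classical} for the other pairs, we get
\[
 \sum_{y_0<q\le y}\frac{A(q)^2}q\ll\frac TK+\exp(-c(\log K)^2)\ll\frac TK.
\]
By Cauchy's inequality, $\sum_{y_0<q\le y}A(q)/q\ll T/\sqrt K\le1$.
Lemma~\ref{lem:jensen} now gives $\Sg(a,M)\gg T^{-2/3}(\log T)^{-O(1)}$.
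\end{proof}

\section{A remark on what remains open}

We have not determined the exponent in Theorem~\ref{thm:all}. We expect it to
be $1/3$. Heuristically, the truncated bias used for reduced classes should
also work for zero classes with primes of size $K^{1+\eps}$, whereas
\eqref{eq:pnt} forces us to use primes of size about $K^{60}$.

Our upper bounds apply to the density of the represented integers themselves.
The lower bounds concern only the count with multiplicity. Removing the
multiplicity would show that sums of three cube-full numbers have positive
upper density, which is not known. Finally, nothing here settles
Erd\H{o}s's question for $r\ge4$.

\begin{thebibliography}{99}

\bibitem{BdR} B. Beyer de Ryke, \emph{A density deficit for sums of three
cube-full numbers}, arXiv:2609.35772.

\bibitem{BGL} V. Blomer, L. Goldmakher and B. Louvel, \emph{$L$-functions with
$n$-th-order twists}, Int. Math. Res. Not. IMRN (2014), 1925--1955.

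\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problem \#940},
\url{https://www.erdosproblems.com/940}.

\bibitem{Criteria} \emph{Criteria for the quasi-Riemann hypothesis for
automorphic $L$-functions}, arXiv:2612.41354.

\bibitem{DR} A. Dunn and M. Radziwi\l\l, \emph{Bias in cubic Gauss sums:
Patterson's conjecture}, Ann. of Math. (2) \textbf{200} (2024), 967--1057.

\bibitem{Ghidelli} L. Ghidelli, \emph{Arbitrarily long gaps between the values
of positive-definite cubic and biquadratic diagonal forms}, arXiv:1910.05070.

\bibitem{GL} L. Goldmakher and B. Louvel, \emph{A quadratic large sieve
inequality over number fields}, Math. Proc. Cambridge Philos. Soc.
\textbf{154} (2013), 193--212.

\bibitem{Huxley} M. N. Huxley, \emph{The large sieve inequality for algebraic
number fields}, Mathematika \textbf{15} (1968), 178--187.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern
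Number Theory}, 2nd ed., Springer, 1990.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{OA1} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 30 September 2026,
\url{https://github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{The quasi-Riemann hypothesis} (alternate $11/12$
proof), preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem{Patterson} S. J. Patterson, \emph{A cubic analogue of the theta
series}, I and II, J. Reine Angew. Math. \textbf{296} (1977), 125--161 and
217--220.

\end{thebibliography}

\end{document}
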